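\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\title{Convergence to travelling waves under non-local\\ anisotropic dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider spreading solutions with compactly supported data of
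$$
\partial_t v=J\star v-v+f(v)\quad\text{in }(0,\infty)\times\R^n .
$$
The kernel $J$ has compact support and no symmetry. The monostable nonlinearity $f$ need not be of KPP type and may be degenerate at $0$. Under a condition which rules out discontinuous standing fronts, we prove that every limit of the solution along its level sets is a travelling wave. At each regular point of the spreading set the solution converges to the planar front of minimal speed. We also give examples in which the spreading set has a corner and a non-planar wave appears.

\medskip\noindent\emph{Key words:} non-local anisotropic dispersal, monostable nonlinearity, convergence to travelling waves, Wulff shape.
\end{abstract}

\section{Introduction and main results}

A population which reproduces locally and disperses by jumps is commonly modelled by
\begin{equation}\label{eq}
\partial_t v=J\star v-v+f(v)\quad\text{in }(0,\infty)\times\R^n,\qquad v(0,\cdot)=v_0 .
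\end{equation}
Throughout the paper $v_0$ is a Borel function with compact support and $0\le v_0\le1$. The kernel satisfies
\begin{equation}\tag{j1}\label{j1}
J\in C^1(\R^n),\quad J\ge0,\quad J(0)>0,\quad \int_{\R^n}J=1,\quad \supp J\text{ is compact}.
\end{equation}
No symmetry is required, and the mean $\bar m=\int zJ(z)\,dz$ may be different from $0$. The nonlinearity is monostable: for some $\gamma\in(0,1]$,
\begin{align}
&f\in C^{1,\gamma}([0,1]),\quad f(0)=f(1)=0,\quad f>0\text{ in }(0,1),\quad f'(1)<0,\tag{f1}\label{f1}\\
&\text{either }f'(0)>0,\text{ or }f(s)/s\text{ is non-decreasing near }0.\tag{f2}\label{f2}
\end{align}
This includes every $f$ satisfying \eqref{f1} with $f'(0)>0$, whether its fronts are pulled or pushed, as well as weak Allee effects such as $s^p(1-s)$ with $p>1$.

A \emph{planar front} with direction $e\in\mathbb S^{n-1}$ and speed $c$ is a solution $\Phi(x\cdot e-ct)$ with $\Phi$ non-increasing and
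\begin{equation}\label{tw}
J_e\star\Phi-\Phi+c\Phi'+f(\Phi)=0\quad\text{in }\R,\qquad \Phi(-\infty)=1,\quad\Phi(+\infty)=0 .
\end{equation}
Here $J_e$ is the density of $z\cdot e$ under $J$. After earlier work including \cite{Sch,W,CC,CD}, these fronts were constructed for asymmetric kernels by Coville, D\'avila and Mart\'inez.

\begin{theorem}[\cite{CDM}, see also \cite{Y}]\label{th.fronts}
For each $e$ there is $c^*(e)\in\R$ such that a planar front with direction $e$ and speed $c$ exists if and only if $c\ge c^*(e)$.
\end{theorem}

We call a solution of \eqref{eq} \emph{spreading} if $v(t,t\bar m+\cdot)\to1$ locally uniformly as $t\to\infty$. This is the case if $v_0\ge\theta>0$ on a ball whose radius is large in terms of $\theta$. If $f'(0)>0$, it is the case unless $v_0=0$ a.e. The growth of a spreading solution at the scale $t$ is described by the following result, which goes back to Weinberger \cite{W}. It is reproved in Section~\ref{s.set}, since we need the construction.

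\begin{theorem}\label{th.set}
There is a compact convex set $W$, with $\bar m\in\inte W$, such that every spreading solution satisfies
$$
\inf_{x\in tK}v(t,x)\to1,\qquad \sup_{x\notin tO}v(t,x)\to0\qquad(t\to\infty)
$$
for each compact $K\subset\inte W$ and each open $O\supset W$.
\end{theorem}

The \emph{spreading set} $W$ is the Wulff shape of the minimal speeds,
\begin{equation}\label{wulff}
W=\{x\in\R^n:\ x\cdot e\le c^*(e)\text{ for all }e\in\mathbb S^{n-1}\},
\end{equation}
and we shall recover this formula in the setting of our main theorem. For KPP nonlinearities $W$ has recently been studied in \cite{GLL,ADR}.

The reason for constructing fronts is the expectation that an invasion looks like one of them. Theorem~\ref{th.set} does not say this: it gives no information in a layer of width $o(t)$ around $t\,\partial W$, which is where the front should be. For the Laplacian the expectation has been confirmed, starting with \cite{KPP}; see \cite{Ga,Jo,U,Du,RRR} and the survey \cite{Ro2} for higher dimensions. Outside the KPP class the proofs rely on intersection numbers, reflections, radial symmetry or the stability of the front. The first three are not available for \eqref{eq}, and the last depends strongly on the type of the front.

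The sharp results we know of for non-local or anisotropic monostable problems concern KPP nonlinearities. They include \cite{Gr} for \eqref{eq} on the line, \cite{Hu} on $\mathbb Z^n$, \cite{BZ} for branching random walks and \cite{Sh} in periodic media. For periodic equations of combustion or bistable type, Guo, Hamel and Rossi \cite{GHR} show that fronts appear along suitable sequences of times and points.

We answer the question for \eqref{eq} in every dimension and for all large times. One more hypothesis is needed, because standing fronts can be discontinuous when $s-f(s)$ is not monotone \cite[Section 6]{CDM}. We assume that
\begin{equation}\tag{H}\label{H}
\text{either }0\in\inte W,\text{ or }f'<1\text{ on }[0,1].
\end{equation}
The first alternative holds if $\bar m=0$, and also if $f'(0)\ge1$ (Lemma~\ref{l.rest}). Hence \eqref{H} is no restriction on $f$ when $J$ is even, and no restriction on $J$ when $f'\le f'(0)$. The second alternative allows $c^*$ to vanish or be negative in some directions.

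A point of $\partial W$ is \emph{regular} if $W$ has only one outer unit normal there, and is a \emph{corner} otherwise. Since $W$ is convex, almost every point of $\partial W$ is regular.

\begin{theorem}\label{th.main}
Assume \eqref{j1}, \eqref{f1}, \eqref{f2} and \eqref{H}, and let $v$ be a spreading solution. Let $t_k\to\infty$ and $x_k\in\R^n$ be any sequences such that
$$
x_k/t_k\to\omega,\qquad v(t_k,x_k)\to\sigma\in(0,1).
$$
Then $\omega\in\partial W$, and the following holds.

\smallskip\noindent a) If $\omega$ is regular, with normal $e$, then $\omega\cdot e=c^*(e)$ and
$$
v(t_k+t,x_k+x)\to\Phi_e\big(x\cdot e-c^*(e)t+\Phi_e^{-1}(\sigma)\big)\quad\text{locally uniformly in }\R^{1+n}.
$$
Here $\Phi_e$ is a continuous, strictly decreasing planar front with the minimal speed $c^*(e)$ and $\Phi_e(0)=1/2$. It depends only on $J$, $f$ and $e$.

\smallskip\noindent b) For every $\omega$, regular or not, a subsequence of $v(t_k+t,x_k+x)$ converges locally uniformly to a Lipschitz travelling wave $V(x-\omega t)$. For all $x\in\R^n$ and $\omega'\in\inte W$, the function $s\mapsto V(x+s(\omega'-\omega))$ is non-decreasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$.
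\end{theorem}

Part a) leads to a description of the solution along whole rays.

\begin{corollary}\label{cor}
Under the same hypotheses, fix $\omega_0\in\inte W$. For $\omega\in\partial W$ let $\varrho(t,\omega)$ be the supremum of the $s\ge0$ such that $v(t,t\omega_0+s(\omega-\omega_0))\ge1/2$. Then $\varrho(t,\omega)/t\to1$. If $\omega$ is regular with normal $e$, then
$$
\sup_{s\ge0}\Big|v\big(t,t\omega_0+s(\omega-\omega_0)\big)-\Phi_e\big((s-\varrho(t,\omega))\,(\omega-\omega_0)\cdot e\big)\Big|\to0\qquad(t\to\infty),
$$
uniformly for $\omega$ in any compact set of regular points.
\end{corollary}

If $W$ has no corner, this is uniform convergence in all of $\R^n$. That is so for radial $J$ and any $f$. It is also so in the KPP case $f(s)\le f'(0)s$. Indeed, let $\mathcal H(\lambda)=\int J(z)(e^{\lambda\cdot z}-1)\,dz$. Then $c^*(e)=\inf_{\lambda>0}(\mathcal H(\lambda e)+f'(0))/\lambda$ \cite{W,CDM}, so \eqref{wulff} says that $W=\{\mathcal H^*\le f'(0)\}$, where the Legendre transform $\mathcal H^*$ is smooth and convex with minimum $0$.

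In general the distinction between a) and b) cannot be removed. Let $h_W(p)=\max_{x\in W}x\cdot p$.

\begin{theorem}\label{th.corner}
a) Under the hypotheses of Theorem~\ref{th.main}, suppose that $h_W(e)<c^*(e)$ for some $e$. Then $W$ has a corner, and every spreading solution has a limit $V(x-\omega t)$ which is not planar.

\smallskip\noindent b) For every $n\ge2$ this occurs for some even kernel satisfying \eqref{j1} and some $f$ satisfying \eqref{f1} with $f'(0)>0$.
\end{theorem}

Travelling corners are known for bistable lattice equations \cite{HM}. Those of Theorem~\ref{th.corner} are monostable and emerge from compactly supported data.

We do not locate the front beyond the order $o(t)$, we do not prove that the limit at a corner is unique, and we leave open what happens when \eqref{H} fails.

The main step of the proof is the following. For a well chosen solution $u$, the function $\phi=\log\frac{u}{1-u}$ satisfies, uniformly for $|x|\le Mt$,
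\begin{equation}\label{euler0}
t\,\partial_t\phi+x\cdot\nabla\phi-\phi=o(t).
\end{equation}
This is Euler's relation for homogeneous functions of degree one. On a level set it says that $\partial_t\phi+\omega\cdot\nabla\phi\to0$, so that limits are travelling waves. To prove \eqref{euler0} we use the Doob transform of the linearized equation by a positive derivative of $u$. Ratios of first derivatives of $u$ are bounded martingales for the associated jump process. They are therefore nearly constant around that process most of the time, and this forces the error due to the lack of scale invariance to have mean zero. The argument does not distinguish between pulled, pushed and degenerate fronts.

Section~\ref{s.set} contains the construction of $W$ and of $u$, and Section~\ref{s.reg} the estimates on $u$. In Section~\ref{s.euler} we prove \eqref{euler0}. Theorem~\ref{th.main} and Corollary~\ref{cor} are proved in Section~\ref{s.conv}, and Theorem~\ref{th.corner} in Section~\ref{s.corner}.

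\section{The spreading set and a monotone solution}\label{s.set}

After a dilation we may assume that $\supp J\subset B_1$. We regard \eqref{eq} as an ordinary differential equation in the space of bounded Borel functions, so that it holds at every point.

Let $\Lambda=1+\max|f'|$. The functions $v$ and $1-v$, and the difference of two solutions, solve linear equations $y_t=J\star y+by$ with $|b|\le\Lambda$. If $v_0\in C^1$, then $v\in C^1$ and its first derivatives solve such an equation with $b=f'(v)-1$. The solution operator $S(t,s)$ of any of these equations satisfies, on non-negative functions,
\begin{equation}\label{S}
e^{-\Lambda(t-s)}e^{(t-s)J}\le S(t,s)\le e^{\Lambda(t-s)}e^{(t-s)J},\qquad e^{\tau J}y=\sum_{k\ge0}\frac{\tau^k}{k!}J^{\star k}\star y .
\end{equation}
In particular the comparison principle holds. Since $J(0)>0$, there is $\kappa>0$ such that
\begin{equation}\label{Jk}
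J^{\star k}\ge\kappa^k\quad\text{in }B_{\kappa k}\qquad(k\ge1).
\end{equation}
If $y(0,\cdot)$ has compact support, comparison with $e^{-\lambda|x|}$ gives, for every $\lambda>0$,
\begin{equation}\label{decay}
|y(t,x)|\le C_\lambda e^{C_\lambda t-\lambda|x|}.
\end{equation}

\begin{lemma}\label{l.sandwich}
Let $v$ and $\tilde v$ be solutions of \eqref{eq}, with $\tilde v$ spreading. There are $T>0$ and $z\in\R^n$ such that $v(t,x)\le\tilde v(t+T,x+z)$ for all $t\ge1$ and $x\in\R^n$.
\end{lemma}

\begin{proof}
For large $s$ we have $\tilde v(s,s\bar m+\cdot)\ge v_0/2$. By \eqref{S},
$$
\tilde v(s+2,s\bar m+\cdot)\ge\tfrac12e^{-2\Lambda}e^{2J}v_0,\qquad v(1,\cdot)\le e^{\Lambda}e^Jv_0 .
$$
At distance larger than $k$ from $\supp v_0$ the first $k$ terms of both series vanish, so $e^{2J}v_0\ge2^ke^Jv_0$ there. Thus $v(1,\cdot)\le\tilde v(s+2,s\bar m+\cdot)$ outside a ball which does not depend on $s$. On that ball $\sup v(1,\cdot)<1$, by \eqref{S} and \eqref{Jk} applied to $1-v$. So the inequality holds there too if $s$ is large, and the comparison principle ends the proof.
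\end{proof}

We call $u_0\in C^1_c(\R^n)$ a \emph{seed with velocity $m$} if $0\le u_0<1$, $u_0(0)>0$ and
$$
w_0:=J\star u_0-u_0+f(u_0)+m\cdot\nabla u_0>0\quad\text{on }\supp u_0 .
$$
Outside the support $w_0=J\star u_0\ge0$. Hence $|\nabla u_0|\le C_0w_0$ for some $C_0$. Let $u$ be the solution with datum $u_0$, and let $w=u_t+m\cdot\nabla u$. By \eqref{S} and \eqref{Jk}, $w>0$ for $t>0$, and $|\nabla u|\le C_0w$. In particular
\begin{equation}\label{cone}
u(t+s,x+sm+z)\ge u(t,x)\quad\text{if }|z|\le s/C_0 .
\end{equation}
It follows that $u(t,tm+\cdot)$ increases locally uniformly to a positive constant. This constant is a zero of $f$, so it is $1$.

\begin{lemma}\label{l.seed}
For $\theta\in(0,1)$ and $L\ge L(\theta)$, the function $u_0=\theta(1-|x|^2/L^2)_+^2$ is a seed with velocity $\bar m$. If $f'(0)>0$, then $L(\theta)$ can be taken independent of $\theta\le1/2$.
\end{lemma}

\begin{proof}
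Let $q=1-|x|^2/L^2$. Then $D^2u_0=4\theta L^{-2}(2L^{-2}x\otimes x-q\,\mathrm{Id})\mathbf 1_{q>0}$ and
$$
w_0(x)=f(u_0)+\int J(z)\int_0^1(1-s)\,D^2u_0(x-sz)[z,z]\,ds\,dz .
$$
The integral is at least $-C\theta L^{-2}$ everywhere. Suppose that $0\le q(x)\le\delta$. The term $x\otimes x$ contributes at least $c\theta L^{-2}$, coming from the $z$ with $z\cdot x\ge|z||x|/2$, and the other term contributes $O((\delta+1/L)\theta L^{-2})$. So $w_0(x)>0$ if $\delta$ is small and $L$ is large. Where $q\ge\delta$ we have $f(u_0)\ge\min_{[\theta\delta^2,\theta]}f$, which exceeds $C\theta L^{-2}$ for large $L$. If $f'(0)>0$ and $\theta\le1/2$, this minimum is at least $c\theta\delta^2$.
\end{proof}

This proves the two sufficient conditions for spreading stated before Theorem~\ref{th.set}. For the second one, note that $v(1,\cdot)$ is bounded below on every ball.

\begin{proof}[Proof of Theorem~\ref{th.set}]
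We use the usual superadditivity argument (compare \cite{LZ}). By Lemma~\ref{l.sandwich} it is enough to treat the solution $u^*$ issued from the seed of Lemma~\ref{l.seed} with $\theta=1/2$. Let
$$
\Gamma=\{(s,z):\ s>0,\ u^*(s,z+\cdot)\ge u^*(0,\cdot)\},\qquad W=\overline{\{z/s:\ (s,z)\in\Gamma\}} .
$$
If $(s,z)\in\Gamma$ then $u^*(t+s,x+z)\ge u^*(t,x)$ for all $(t,x)$. So $\Gamma$ is closed under addition, and $W$ is convex. It is bounded by \eqref{decay}, and contains a ball around $\bar m$ by \eqref{cone}.

Let $K\subset\inte W$ be compact. There are $\eps>0$ and finitely many elements of $\Gamma$ such that the convex hull of their slopes $z/s$ contains $(K-\eps\bar m)/(1-\eps)$. For $x\in tK$, the point $(t,x)-\eps t(1,\bar m)$ is then within a bounded distance of a sum of these elements. Hence $u^*(t,x)\ge u^*(\eps t+O(1),\eps t\bar m+O(1))\to1$.

Conversely, suppose that $u^*(t,x)\ge\eta>0$. By \eqref{cone}, a bounded time later $u^*$ lies above a translate of the seed of height $\eta$. Hence $(t+T,x+T\bar m)\in\Gamma$ for some $T=T(\eta)$, and $x/t$ is at distance $O(1/t)$ from $W$.
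\end{proof}

Comparing $u^*$ with planar fronts of non-zero speeds $c\downarrow c^*(e)$, we obtain
\begin{equation}\label{upper}
h_W(e)\le c^*(e)\quad\text{for all }e .
\end{equation}

\begin{lemma}\label{l.rest}
If $f'(0)\ge1$, then $0\in\inte W$. If $0\in\inte W$, there is a seed with velocity $0$ which lies above $u^*(0,\cdot)$.
\end{lemma}

\begin{proof}
Let $f'(0)\ge1$ and $u_0=\theta(1-|x|^2)_+^2$. On $\supp u_0$ we have $J\star u_0\ge c\theta$ and $f(u_0)-u_0\ge-C\theta^{1+\gamma}$. So $u_0$ is a seed with velocity $0$ for small $\theta$. By \eqref{cone} and Lemma~\ref{l.sandwich}, $W$ contains a ball around $0$.

Now let $0\in\inte W$. Choose $T$ such that $u^*(T,\cdot)\ge3/4$ on $\supp u^*(0,\cdot)$, and set
$$
\eta=\tfrac18e^{-\Lambda T},\qquad y(\tau,x)=u^*(\tau,x)-\eta e^{\Lambda\tau},\qquad\bar u=\Big(\max_{0\le\tau\le T}y(\tau,\cdot)\Big)_+ .
$$
The set where the maximum is non-negative is compact and contains $\supp\bar u$. On this set the maximum is attained at some $\tau>0$, where $y_\tau\ge0$. Therefore
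$$
J\star\bar u-\bar u+f(\bar u)\ge J\star y-y+f(y)\ge u^*_t-(\Lambda-1)\eta e^{\Lambda\tau}\ge\eta .
$$
Moreover $\bar u\ge5/8$ on $\supp u^*(0,\cdot)$. By uniform continuity, a close enough mollification of $\bar u$ is the required seed.
\end{proof}

From now on $u$ denotes the following spreading solution. If $0\in\inte W$, we take $m=0$ and start $u$ from the seed of Lemma~\ref{l.rest}. Otherwise we take $m=\bar m$ and $u=u^*$.

\section{Estimates on the monotone solution}\label{s.reg}

We write $\ell(s)=\log\frac s{1-s}$ and
$$
\phi=\ell(u),\qquad\beta=u(1-u),\qquad D=\partial_t+m\cdot\nabla,\qquad w=Du=\beta D\phi .
$$
Note that $\frac14e^{-|\phi|}\le\beta\le e^{-|\phi|}$. For $M\ge1$ let
$$
\cR_M=\{(t,x):\ t\ge1,\ |x|\le Mt\}.
$$
Constants $C$, $c$ in estimates on $\cR_M$ may depend on $M$.

\begin{proposition}\label{p.reg}
a) On every $\cR_M$, the functions $\phi_t$ and $\nabla\phi$ are bounded and uniformly continuous.

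\smallskip\noindent b) For all $t\ge1$ and $x\in\R^n$,
$$
|\phi|\le C(t+|x|)\log(2+|x|/t),\qquad D\phi\ge c(1+|x|/t).
$$
\end{proposition}

The bound on $|\phi|$ is immediate. Indeed $1-u\ge ce^{-\Lambda t}$. Also, keeping in \eqref{S} only the term $k=\lceil(|x|+1)/\kappa\rceil$ and using \eqref{Jk}, we get $u\ge ce^{-\Lambda t}(\kappa t/k)^k$. In particular $\beta\ge e^{-Ct}$ on $\cR_M$.

For the rest we use the linearized operator
$$
\cL q=q_t-J\star q+q-f'(u)q ,
$$
and its maximum principle. Suppose that $F$ is continuous and bounded on finite time intervals, that $F(t_0,\cdot)\le0$, and that $\cL F\le0$ wherever $F>0$. Then $F_+(t,x)\le(1+\Lambda)\int_{t_0}^t\sup F_+(s,\cdot)\,ds$, and so $F\le0$.

Both $y=u$ and $y=1-u$ solve an equation $y_t=J\star y-y+g(y)$, with $g\in C^{1,\gamma}$, $g(0)=0$ and $g'(y)=f'(u)$. For a $C^1$ function $H$,
\begin{equation}\label{chain}
\cL H(y)=H'(y)g(y)-g'(y)H(y)+\int J(z)\big[H(y)+H'(y)(y(x-z)-y)-H(y(x-z))\big]dz .
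\end{equation}

\subsection{A Harnack inequality}

\begin{lemma}\label{l.harnack}
We have $|\phi(p)-\phi(p')|\le C$ whenever $p,p'\in\cR_M$ and $|p-p'|\le1$.
\end{lemma}

\begin{proof}
We begin with an inequality in the spirit of Li and Yau \cite{LY}. Let $y=u$ or $y=1-u$, and put
$$
\rho=\frac{J\star y}{y},\qquad H_1(y)=-y\log y,\qquad H_2(y)=2y-y^{1+\gamma}.
$$
Both functions are concave, $H_1\ge0$, and $y\le H_2\le2y$. From \eqref{chain}, Jensen's inequality and $|g(y)-yg'(y)|\le Cy^{1+\gamma}$ we get
$$
\cL H_1(y)\ge y(\rho\log\rho-\rho-C),\qquad\cL H_2(y)\ge y^{1+\gamma}\big(\rho^{1+\gamma}-(1+\gamma)\rho-C\big).
$$
Consider $F=ty_t-H_1(y)-AtH_2(y)$. Where $F>0$ we have $y_t>Ay$, so $\rho\ge A-C$. If $A$ is large, then at such points $\cL H_2(y)\ge0$ and
$$
\cL F\le y_t-\cL H_1(y)\le y(2\rho+C-\rho\log\rho)\le0 .
$$
Hence $F\le0$, that is, $y_t\le y(2A+t^{-1}|\log y|)$.

On $\cR_M$ this gives $J\star u\le Cu$ and $J\star(1-u)\le C(1-u)$. The first consequence is that
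$$
\phi_t=\frac{J\star u}u-\frac{J\star(1-u)}{1-u}+\frac{f(u)}\beta
$$
is bounded on $\cR_M$. The second follows by iteration and \eqref{Jk}: for every $R$, the integral of $y(t,\cdot)$ over $B_R(x')$ is at most $C_R\,y(t,x')$ when $(t,x')\in\cR_M$.

Now let $|x-x'|\le1$. We may assume $t\ge2$. By \eqref{cone}, $u(t,x)$ is at most the mean of $u(t+1,\cdot)$ over $B_{1/C_0}(x+m)$. Thus $u(t,x)\le Cu(t+1,x')\le Cu(t,x')$. The same argument with $t-1$ in place of $t+1$ gives $1-u(t,x)\le C(1-u(t,x'))$.
\end{proof}

\subsection{Regularity: proof of Proposition~\ref{p.reg} a)}

Equation \eqref{eq} has no smoothing effect. The next lemma replaces it, and is the only place where \eqref{H} enters the estimates.

\begin{lemma}\label{l.damp}
Let $[s_0,t]\times\{x\}\subset\cR_M$ and write $\beta(s)=\beta(s,x)$. Suppose that
$$
y'=(f'(\tilde u(s))-1)\,y+G(s),\qquad\text{where }|\ell(\tilde u(s))-\phi(s,x)|\le A .
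$$
Then, with constants depending on $M$ and $A$,
$$
\frac{|y(t)|}{\beta(t)}\le Ce^{-c(t-s_0)}\frac{|y(s_0)|}{\beta(s_0)}+C\sup_{[s_0,t]}\frac{|G|}\beta .
$$
\end{lemma}

\begin{proof}
Let $\hat\beta=\min(u,\eta,1-u)$, which is comparable to $\beta$, and let $b=f'(\tilde u)-1-\partial_s\log\hat\beta$. It is enough to show that $\int_s^tb\le C-c(t-s)$ for $s_0\le s\le t$. Where $u<\eta$ and where $u>1-\eta$ we have respectively
$$
b=f'(\tilde u)-\frac{f(u)}u-\frac{J\star u}u,\qquad b=f'(\tilde u)+\frac{f(u)}{1-u}-\frac{J\star(1-u)}{1-u}.
$$
By Lemma~\ref{l.harnack} the last quotient in each formula is bounded below. The sum of the other two terms tends to $0$ with $\eta$. So $b\le-c$ in both regions if $\eta$ is small.

On the set of times where $\eta\le u\le1-\eta$ we have $b=f'(\tilde u)-1$ a.e. If $f'<1$ we are done. Otherwise $m=0$ and $0\in\inte W$, and we claim that this set has bounded length. Indeed, if $u(s,x)\ge\eta$, then by \eqref{cone} the solution lies, a bounded time later, above the seed of Lemma~\ref{l.seed} with height $\eta$ and centre $x$. By Theorem~\ref{th.set}, $u(s',x)>1-\eta$ for $s'\ge s+T(\eta)$.
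\end{proof}

For fixed $x$, the function $y=\partial_iu(\cdot,x)$ solves $y'=(f'(u)-1)y+G$, with $G=\partial_iJ\star u=-\partial_iJ\star(1-u)$. By Lemma~\ref{l.harnack}, $|G|\le C\beta$ on every $\cR_M$.

Suppose first that $|x|=Mt$, with $t$ large, and solve this equation from time $\eps t$. By Lemma~\ref{l.damp} in $\cR_{M/\eps}$, the contribution of $G$ to $y(t)$ is $O(\beta)$. By \eqref{decay}, the contribution of $y(\eps t)$ is at most $C_\lambda\exp((\Lambda+C_\lambda\eps-\lambda M)t)$. This is also $O(\beta)$ if $\lambda$ is large and $\eps=1/C_\lambda$. So $|\nabla u|\le C\beta$ on $\partial\cR_M$. Applying Lemma~\ref{l.damp} from the boundary, we obtain the same bound in $\cR_M$. Thus $\phi$ is Lipschitz on $\cR_M$.

Next let $|x-x'|\le1$. The difference $y=\partial_iu(\cdot,x)-\partial_iu(\cdot,x')$ solves the same equation with $|G|\le C\beta|x-x'|^\gamma$. Lemma~\ref{l.damp} on $[t/2,t]$ gives $|y(t)|\le C\beta(|x-x'|^\gamma+e^{-ct})$. Finally, by the equation, $\nabla u_t$ and $u_{tt}$ are $O(\beta)$. Since $\phi$ is $C^1$, these estimates prove a). \qed

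\subsection{Strict monotonicity: proof of Proposition~\ref{p.reg} b)}

\step{Step 1. The region $\cR_M$.} Suppose that $D\phi(p_k)\to0$ with $p_k=(t_k,x_k)\in\cR_M$. Then $t_k\to\infty$. The functions $w(p_k+\cdot)/\beta(p_k)$ are non-negative, locally equicontinuous, and tend to $0$ at the origin. By \eqref{S} and \eqref{Jk} they tend to $0$ locally uniformly in $\{t\le0\}$. The same is then true of $\nabla u(p_k+\cdot)/\beta(p_k)$. Since
$$
f(u)=w-m\cdot\nabla u-(J\star u-u),
$$
we get $f(u)/\beta\to0$ at $p_k$. This requires $f'(0)=0$ and $u(p_k)\to0$. Therefore $D\phi\ge c$ on $\cR_M$ if $f'(0)>0$, and in all cases $D\phi\ge c_\eta$ on $\cR_M\cap\{u\ge\eta\}$.

\step{Step 2. Large values of $|x|/t$.} Let $d=|x|-Nt$ and $F=du-A(1+t)w$. Since $\supp J\subset B_1$,
$$
\cL F\le d\,(f(u)-uf'(u))+J\star u-Nu-Aw .
$$
We have $J\star u\le u_t+u\le(1+C_0|m|)w+u$. If $N$ is large, \eqref{decay} gives $u\le C_1e^{-d}$ with $C_1$ independent of $N$. So where $d>0$ the first term is at most $Cu$, with $C$ independent of $N$. Thus $\cL F\le0$ on $\{F>0\}$ if $N$ and $A$ are large. Also $F(0,\cdot)\le0$ for large $A$. Hence $F\le0$, and
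$$
D\phi\ge\frac wu\ge\frac{|x|}{4At}\qquad\text{for }t\ge1,\ |x|\ge2Nt .
$$
Together with Step 1, this proves b) when $f'(0)>0$.

\step{Step 3. The case $f'(0)=0$.} By \eqref{decay}, each set $\{t\ge1,\ u\ge\eta\}$ lies in some $\cR_M$. By \eqref{f2} and Lemma~\ref{l.harnack} we can therefore fix $\eta<1/2$ such that, for $t\ge1$, the inequality $u(t,x)<\eta$ implies
$$
f(u)\le uf'(u)\ \text{ at }(t,x),\qquad u(t,\cdot)\le1/2\ \text{ in }B_1(x).
$$
Let $F=\min(u,1-u)-Aw$. For large $A$ we have $F\le0$ on $\{t\ge1,\ u\ge\eta\}$ by Step 1, and $F(1,\cdot)\le0$ by Step 2. Where $F>0$ we then have $\cL F=\cL u=f(u)-uf'(u)\le0$. So $F\le0$ for $t\ge1$, and $D\phi\ge1/A$. With Step 2, this proves b). \qed

\section{Asymptotic homogeneity}\label{s.euler}

The main result of this section is the following.

\begin{proposition}\label{p.euler}
Let $M_0\ge1$ and $\omega\in W$. As $t\to\infty$, uniformly for $|x|\le M_0t$,
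$$
t\phi_t+x\cdot\nabla\phi-\phi=o(t),\qquad\phi_t+\omega\cdot\nabla\phi\ge-o(1).
$$
\end{proposition}

Write $d_zq=q(t,x-z)-q(t,x)$, and conjugate $\cL$ by its positive solution $w$:
$$
\cA q:=\frac{\cL(wq)}w=q_t-\int j\,d_zq\,dz,\qquad j=j(t,x,z)=J(z)\frac{w(t,x-z)}{w(t,x)} .
$$
This operator satisfies the product rule
\begin{equation}\label{product}
\cA(q\tilde q)=q\,\cA\tilde q+\tilde q\,\cA q-\int j\,d_zq\,d_z\tilde q\,dz .
\end{equation}
We introduce
$$
P=-\frac{\nabla u}w,\qquad a=\frac\beta w=\frac1{D\phi},\qquad\text{so that}\quad a\nabla\phi=-P,\quad a\phi_t=1+m\cdot P .
$$
We have $|P|\le C_0$ and $\cA P=0$ everywhere. By Proposition~\ref{p.reg}, on each $\cR_M$ we have $cJ\le j\le CJ$, and $P$, $a$, $1/a$ are bounded and uniformly continuous. By \eqref{chain},
$$
\cL\beta=(1-2u)f(u)-\beta f'(u)+\int J(z)(d_zu)^2dz=O(\beta^{1+\gamma}),
$$
so that
\begin{equation}\label{Aa}
|\cA a|\le Ce^{-\gamma|\phi|}\quad\text{on }\cR_M .
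\end{equation}
The quantity to be estimated is
$$
Q:=a\,(t\phi_t+x\cdot\nabla\phi-\phi)=t-P\cdot(x-mt)-a\phi .
$$
From \eqref{product} and $\cA P=0$ we find
\begin{align}
\cA\big(t-P\cdot(x-mt)\big)&=1+m\cdot P-\int j\,P(t,x-z)\cdot z\,dz,\label{AZ}\\
\cA Q&=\int j\,a(t,x-z)\big[d_z\phi+z\cdot\nabla\phi(t,x-z)\big]dz-\phi\,\cA a .\label{AQ}
\end{align}
In particular $\cA Q$ is bounded on every $\cR_M$. We shall see that it has mean zero.

Fix a sequence $p_k=(t_k,x_k)\in\cR_{M_0}$ with $t_k\to\infty$, and a non-principal ultrafilter $\cU$ on $\mathbb N$. As the sequence is arbitrary, Proposition~\ref{p.euler} will follow if we prove
\begin{equation}\label{goal}
\lim_{\cU}\frac{Q(p_k)}{t_k}=0,\qquad\lim_\cU\big(1-P(p_k)\cdot(\omega-m)\big)\ge0\quad\text{for }\omega\in\inte W .
\end{equation}

\subsection{Step 1. An averaging functional}

Let $S(t,s)$ be the solution operator of $\cL$. For $1\le s\le t_k$ define a probability measure $\pi_s^k$ on $\R^n$ by
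$$
\int q\,d\pi^k_s=\frac{\big[S(t_k,s)\big(w(s,\cdot)\,q\big)\big](x_k)}{w(p_k)} .
$$
It is the law at time $s$ of the process which starts from $p_k$, runs backward in time, and jumps with rates $j$. If $q$ and $q_t$ are bounded, Duhamel's formula reads
\begin{equation}\label{duhamel}
q(p_k)=\int q(s_0,\cdot)\,d\pi^k_{s_0}+\int_{s_0}^{t_k}\int\cA q(s,\cdot)\,d\pi_s^k\,ds .
\end{equation}
We know that $w(p_k)\ge ce^{-Ct_k}$. So \eqref{S} and \eqref{decay} give, for every $\lambda>0$,
\begin{equation}\label{tail}
\pi_s^k\{|y|\ge R\}\le C_\lambda\exp(C_*t_k+C_\lambda s-\lambda R),
\end{equation}
where $C_*$ depends on $M_0$ but not on $\lambda$. Taking $\lambda=1$, we fix $M_1>M_0$ such that $\pi_s^k\{|y|\ge M_1t_k\}\le Ce^{-t_k}$ for all $s\le t_k$.

Let $0<\eps<1/2$ and $M=(M_1+1)/\eps$. Call a Borel function $F$ \emph{tame} if it is bounded on $\cR_M\cap\{t\ge T\}$ for some $T$. For such $F$ set
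$$
\av F=\lim_\cU\frac1{(1-\eps)t_k}\int_{\eps t_k}^{t_k}\int_{|y|\le M_1t_k}F(s,y)\,d\pi_s^k(y)\,ds .
$$
This functional is linear and positive, $\av1=1$, and $\av F$ depends only on the values of $F$ in $\cR_M$ at large times.

Suppose that $F/t$ and $F_t/t$ are tame. We apply \eqref{duhamel} with $s_0=\eps t_k$ to $q=F\,\mathbf 1_{|y|\le M_1t_k+1}$. Then $\cA q=\cA F$ for $|y|\le M_1t_k$, while elsewhere $\cA q=O(t_k)$ on a set of measure $O(e^{-t_k})$. Hence
\begin{equation}\label{duh2}
F(p_k)=\int_{|y|\le M_1t_k+1}F(\eps t_k,\cdot)\,d\pi^k_{\eps t_k}+\int_{\eps t_k}^{t_k}\int_{|y|\le M_1t_k}\cA F\,d\pi_s^k\,ds+o(1).
\end{equation}
Dividing by $t_k$, we obtain the invariance property
\begin{equation}\label{inv}
\av{\cA F}=0\quad\text{if }F\text{ and }F_t\text{ are tame.}
\end{equation}
Since $wP=-\nabla u$ solves $\cL q=0$, we have $P(p_k)=\int P(s,\cdot)\,d\pi^k_s$ for every $s$. Therefore
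\begin{equation}\label{Pmean}
\lim_\cU P(p_k)=\av P .
\end{equation}
In Steps 2 and 3 the number $\eps$ is fixed, and constants may depend on it.

\subsection{Step 2. Almost harmonic functions are almost constant}

We denote by $\osc_Rb\,(p)$ the oscillation of $b$ on the ball of $\R^{1+n}$ with centre $p$ and radius $R$.

\begin{lemma}\label{l.osc}
Let $(b_L)_{L\ge1}$ be a family of functions which, on every $\cR_{M'}$, is bounded and uniformly equicontinuous and satisfies $|\cA b_L|\le C/L$. Then $\av{\osc_Rb_L}\to0$ as $L\to\infty$, for every $R$.
\end{lemma}

\begin{proof}
Write $b=b_L$. The hypotheses imply that $b_t$ is bounded, uniformly in $L$. Let
$$
E_0=\int J(z)(d_zb)^2dz,\qquad E_{i+1}=J\star E_i .
$$
By \eqref{product}, $\cA(b^2)\le C/L-cE_0$. So \eqref{inv} gives $\av{E_0}\le C/L$. By the Cauchy--Schwarz inequality, $|\partial_tE_i|\le C_iE_i^{1/2}$, and therefore $\cA E_i\le C_iE_i^{1/2}-cE_{i+1}$. Using \eqref{inv} again, $\av{E_{i+1}}\le C_i\av{E_i}^{1/2}$. Thus $\av{E_i}\to0$ as $L\to\infty$, for every $i$.

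We claim that for each $\delta>0$ there is an integer $I$ with the following property: if $L\ge I$, then $\osc_Rb\le\delta$ at each point of $\cR_M$ where $t\ge I$ and $E_0+\dots+E_I\le1/I$. If not, a sequence of translates of functions $b_L$, with $L\to\infty$, converges locally uniformly to a bounded non-constant function $\bar b$ on $\R^{1+n}$ for which all the $E_i$ vanish at the origin. By \eqref{Jk}, $\bar b(0,\cdot)$ is constant. Moreover $|\bar b_t|\le C\int J|d_z\bar b|\,dz$. Gronwall's lemma, applied forward and backward in time, shows that $\bar b$ is constant. This contradiction proves the claim.

It follows that $\av{\osc_Rb}\le\delta+CI\sum_{i\le I}\av{E_i}$ for $L\ge I$. We let $L\to\infty$ and then $\delta\to0$.
\end{proof}

Taking for $b_L$ a component of $P$, independently of $L$, we get
\begin{equation}\label{oscP}
\av{\osc_RP}=0\quad\text{for every }R .
\end{equation}

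\subsection{Step 3. The source has mean zero}

\begin{lemma}\label{l.zero}
$\av{\cA Q}=0$.
\end{lemma}

\begin{proof}
Let $\chi\in C^1_c(-2,2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For large $L$ put
$$
\chi_L=\chi(\phi/L),\qquad I_L=\mathbf 1_{\{L/2\le|\phi|\le3L\}} .
$$
Since $\phi$ is Lipschitz on $\cR_{M+1}$, we have on $\cR_M$
\begin{equation}\label{cut}
|\partial_t\chi_L|+|d_z\chi_L|\le\frac CL\,I_L\qquad(|z|\le1).
\end{equation}
All constants below are independent of $L$.

\emph{Away from the front.} Let $b_L=(1-\chi_L)a$. By \eqref{product} and \eqref{Aa}, this family satisfies the hypotheses of Lemma~\ref{l.osc}. At a point where $|\phi|\ge3L$ we have $\nabla\phi=-P/b_L$ in the surrounding unit ball. The bracket in \eqref{AQ} is bounded by $\osc_1\nabla\phi$. Hence
$$
|(1-\chi_L)\cA Q|\le C\big(I_L+\osc_1P+\osc_1b_L+Le^{-\gamma L}\big),
$$
and so
\begin{equation}\label{far}
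|\av{(1-\chi_L)\cA Q}|\le C\av{I_L}+o(1)\qquad(L\to\infty).
\end{equation}

\emph{Near the front.} Recall that $D\phi\ge c$. If $|\phi(p)|<4L$ and $t$ is large, there is thus a unique number $\tau(p)$ such that $\phi$ vanishes at
$$
p'=p-\tau(p)(1,m),
$$
and $|\tau|\le CL$. By the implicit function theorem,
$$
\tau_t(p)=1+m\cdot P(p'),\qquad\nabla\tau(p)=-P(p').
$$
We compare the resulting expression for $\cA\tau$ with \eqref{AZ}. The two differ only through the points at which $P$ is evaluated, and these points lie within distance $CL$ of $p$. Setting $F=\tau-a\phi$, we deduce that
$$
|\chi_L\cA Q-\chi_L\cA F|\le C\osc_{CL}P .
$$
Next, $|F|\le CL$ where $|\phi|<4L$. By \eqref{cut},
$$
|\cA(\chi_LF)-\chi_L\cA F|=\Big|F\,\partial_t\chi_L-\int j\,F(t,x-z)\,d_z\chi_L\,dz\Big|\le CI_L .
$$
The function $\chi_LF$ and its time derivative are tame. So \eqref{inv} and \eqref{oscP} give
\begin{equation}\label{near}
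|\av{\chi_L\cA Q}|\le C\av{I_L}.
\end{equation}

Finally take $L=8^i$. The functions $I_L$ then have disjoint supports, so $\sum_i\av{I_{8^i}}\le1$ and $\av{I_{8^i}}\to0$. The lemma follows from \eqref{far} and \eqref{near}.
\end{proof}

\subsection{Step 4. Proof of Proposition~\ref{p.euler}}

By Proposition~\ref{p.reg} b), for all $s\ge1$ and $y\in\R^n$,
$$
|Q(s,y)|\le C|y|+Cs\log(2+|y|/s),
$$
where $C$ does not depend on $\eps$. Given $\delta>0$, take $\lambda=(C_*+2)/\delta$ and $\eps\le1/C_\lambda$ in \eqref{tail}. Then $\pi^k_{\eps t_k}\{|y|\ge\delta t_k\}\le C_\lambda e^{-t_k}$. We now use \eqref{duh2} with $F=Q$, together with Lemma~\ref{l.zero}, and obtain
$$
\Big|\lim_\cU\frac{Q(p_k)}{t_k}\Big|\le C\delta+C\eps\log\frac1\eps ,
$$
with $C$ independent of $\delta$ and $\eps$. Letting $\eps\to0$ and then $\delta\to0$ proves the first part of \eqref{goal}.

Let $\omega\in\inte W$ and $q=1-P\cdot(\omega-m)=(u_t+\omega\cdot\nabla u)/w$. By Theorem~\ref{th.set} there is $T$ such that $u(T,T\omega+\cdot)\ge u(0,\cdot)$. Hence $u(p+T(1,\omega))\ge u(p)$ for every $p$, and $q\ge0$ at some point of the segment joining these two points. Thus $q\ge-C\osc_RP$ for a fixed $R$. By \eqref{Pmean} and \eqref{oscP}, $\lim_\cU q(p_k)=\av q\ge0$. \qed

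\section{Convergence: proof of Theorem~\ref{th.main} and Corollary~\ref{cor}}\label{s.conv}

Let $v$ be a spreading solution and $\psi=\ell(v)$.

\begin{lemma}\label{l.compact}
For $p=(t,x)\in\cR_M$ with $t$ large, and $|p'-p|\le1$,
$$
|\psi(p)-\phi(p)|\le C,\qquad|\psi(p)-\psi(p')|\le C\big(|p-p'|+e^{-ct}\big).
$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{l.sandwich}, applied in both directions, and Lemma~\ref{l.harnack}. It implies that $|v_t|\le C\beta$ and $|\nabla J\star v|\le C\beta$. The function $y=v(\cdot,x)-v(\cdot,x')$ therefore satisfies the equation of Lemma~\ref{l.damp} on $[t/2,t]$, with $|G|\le C\beta|x-x'|$ and $|y(t/2)|\le C\beta(t/2)$. This gives the second bound.
\end{proof}

Let $p_k=(t_k,x_k)$ be as in Theorem~\ref{th.main}. By Theorem~\ref{th.set}, $\omega\in\partial W$. By Proposition~\ref{p.reg} and Lemma~\ref{l.compact}, along a subsequence
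$$
\phi(p_k+\cdot)\to\bar\phi\ \text{ in }C^1_{loc}(\R^{1+n}),\qquad v(p_k+\cdot)\to\bar v\ \text{ locally uniformly}.
$$
The function $\bar v$ is an entire solution, $\Psi=\ell(\bar v)$ is globally Lipschitz, and
\begin{equation}\label{trap}
|\Psi-\bar\phi|\le C,\qquad D\bar\phi\ge c\quad\text{in }\R^{1+n}.
\end{equation}
Proposition~\ref{p.euler} gives
\begin{equation}\label{limit}
\bar\phi_t+\omega\cdot\nabla\bar\phi=0,\qquad\bar\phi_t+\omega'\cdot\nabla\bar\phi\ge0\quad\text{for all }\omega'\in W .
\end{equation}

We transfer these properties to $\Psi$ by the sliding method \cite{BN}, as in the Liouville theorems of Berestycki and Hamel \cite{BH}.

\begin{lemma}\label{l.slide}
Let $\xi\in\R^{1+n}$. If $\bar\phi(\cdot+\xi)\ge\bar\phi$, then $\Psi(\cdot+\xi)\ge\Psi$.
\end{lemma}

\begin{proof}
Let $\xi_s=\xi+s(1,m)$. By \eqref{trap}, for $s\ge0$ and $N\in\mathbb N$,
\begin{equation}\label{grow}
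\Psi(\cdot+N\xi_s)-\Psi\ge cNs-2C .
\end{equation}
So there is a least $s^*\ge0$ such that $\Psi(\cdot+\xi_s)\ge\Psi$ for all $s\ge s^*$. Suppose that $s^*>0$, and write $\xi^*=\xi_{s^*}$. Since $\Psi$ is Lipschitz, there are points $q_i$ with $\Psi(q_i+\xi^*)-\Psi(q_i)\to0$. The functions
$$
\frac{\bar v(q_i+\xi^*+\cdot)-\bar v(q_i+\cdot)}{\bar v(q_i)(1-\bar v(q_i))}
$$
are non-negative, locally equicontinuous, and tend to $0$ at the origin. They solve linear equations to which \eqref{S} applies. By \eqref{Jk} they tend to $0$ locally uniformly in $\{t\le0\}$, and so does $\Psi(q_i+\xi^*+\cdot)-\Psi(q_i+\cdot)$.

One of the two vectors $\pm\xi^*$ has a non-positive time component. Adding $N$ consecutive increments in that direction, we find points $q_i'$ such that $\Psi(q_i'+N\xi^*)-\Psi(q_i')\to0$. For large $N$ this contradicts \eqref{grow}.
\end{proof}

The next lemma identifies the planar limits. Its proof is the method of Carr and Chmaj \cite{CC}, also used in \cite{CDM}; see \cite{WXZ} for a finer study of the tails.

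\begin{lemma}\label{l.unique}
Let $\Phi_1$, $\Phi_2$ be planar fronts with the same direction $e$ and speed $c$. Suppose that $\ell(\Phi_i)$ is Lipschitz and that $\Phi_i(\zeta)\le Ce^{-\eta\zeta}$ for some $\eta>0$. Then they are strictly decreasing, and one is a translate of the other.
\end{lemma}

\begin{proof}
Let $\Phi$ be one of them. The transform $\hat\Phi(z)=\int_\R e^{z\zeta}\Phi(\zeta)\,d\zeta$ converges in a maximal strip $0<\re z<\lambda$, and $0<\lambda<\infty$. By \eqref{tw},
$$
\Delta(z)\hat\Phi(z)=\int_\R e^{z\zeta}\big(f(\Phi)-f'(0)\Phi\big)d\zeta,\qquad\Delta(z)=cz-\int_\R J_e(\zeta)e^{z\zeta}d\zeta+1-f'(0).
$$
The right-hand side is holomorphic for $0<\re z<\lambda+\gamma\eta$. Since $\Phi>0$, the point $\lambda$ is a singularity of $\hat\Phi$ \cite[Chapter II, Theorem 5b]{Wi}. So $\Delta(\lambda)=0$, and since $\Delta''(\lambda)<0$, $\hat\Phi$ has at $\lambda$ a pole of order $k+1\in\{1,2\}$. There is no other pole on the line $\re z=\lambda$, because $\re\Delta(\lambda+iy)>0$ for $y\ne0$. Under these conditions, for monotone $\Phi$, Ikehara's theorem in the form of \cite[Proposition 2.3]{CC} gives
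$$
\Phi(\zeta)\sim A\zeta^ke^{-\lambda\zeta}\quad(\zeta\to+\infty),\qquad A>0 .
$$
In particular $\Phi_2/\Phi_1$ has a limit in $[0,\infty]$.

We now use \cite[Proposition 6.3]{CDM}: if two continuous fronts with the same speed are ordered near the end where they tend to $0$, then they are ordered on $\R$, and strictly unless they coincide. Applied to $\Phi$ and its translates, it gives strict monotonicity. If the limit of $\Phi_2/\Phi_1$ were $\infty$, every translate of $\Phi_2$ would lie above $\Phi_1$, which is absurd. The limit $0$ is excluded in the same way. So after a translation the limit is $1$. Then $\Phi_2(\cdot-s)\ge\Phi_1\ge\Phi_2(\cdot+s)$ for every $s>0$, and $\Phi_1=\Phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
By \eqref{limit} and Lemma~\ref{l.slide}, $\bar v$ is constant in the direction $(1,\omega)$ and non-decreasing in each direction $(1,\omega')$ with $\omega'\in W$. Thus $\bar v(t,x)=V(x-\omega t)$, and $V$ is non-decreasing in the directions $\omega'-\omega$.

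If $\omega'\in\inte W$, write $\omega'=\theta m+(1-\theta)\omega''$ with $\theta>0$ and $\omega''\in W$. Then $\bar\phi_t+\omega'\cdot\nabla\bar\phi\ge\theta c$. By \eqref{trap},
\begin{equation}\label{lin}
\ell\big(V(x+s(\omega'-\omega))\big)-\ell(V(x))\ge\theta cs-2C\qquad(x\in\R^n,\ s\ge0).
\end{equation}
This proves b).

Suppose that $\omega$ is regular with normal $e$. The cone generated by $W-\omega$ is dense in $\{z\cdot e\le0\}$. Hence $V(x)=\Phi(x\cdot e)$ with $\Phi$ non-increasing. By \eqref{lin}, $\Phi$ is a planar front of speed $\omega\cdot e$ which decays exponentially. Theorem~\ref{th.fronts} gives $\omega\cdot e\ge c^*(e)$, and \eqref{upper} gives the opposite inequality. By Lemma~\ref{l.unique}, $\Phi$ is a translate of a profile $\Phi_e$ which depends neither on $v$ nor on the sequence. The translation is fixed by $\Phi(0)=\sigma$. So the whole sequence converges, and a) is proved.
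\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{th.set} shows that $\varrho(t,\omega)/t\to1$ uniformly in $\omega$. Let $t_k\to\infty$, and let $\omega_k\in\partial W$ converge to a regular point $\omega$ with normal $e$. Put
$$
g_k(s)=v\big(t_k,\,t_k\omega_0+(\varrho(t_k,\omega_k)+s)(\omega_k-\omega_0)\big),\qquad g(s)=\Phi_e\big(s(\omega-\omega_0)\cdot e\big).
$$
By Lemma~\ref{l.compact}, $g_k(0)\to1/2$. By Theorem~\ref{th.main} a), $g_k\to g$ locally uniformly.

We claim that the convergence is uniform on the half-line $s\ge-\varrho(t_k,\omega_k)$. Suppose for instance that $g_k(s_k)\ge\delta$ with $0<\delta<1/2$ and $s_k\to+\infty$. Fix $R$ with $g(R)<\delta$, and let $s_k'=\inf\{s\ge R:g_k(s)\ge\delta\}$. Then $s_k'\to\infty$. Also $s_k'=o(t_k)$ by Theorem~\ref{th.set}, and $g_k(s_k')\to\delta$ by Lemma~\ref{l.compact}. So Theorem~\ref{th.main} a) applies at these points, and $g_k(s_k'+\cdot)$ converges to a strictly decreasing function equal to $\delta$ at $0$. This is impossible, since $g_k<\delta$ on $[R,s_k')$. The case $g_k(s_k)\le1-\delta$ with $s_k\to-\infty$ is symmetric, and the claim follows.

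Taking $\omega_k$ constant gives the convergence for each regular point. If the $\omega_k$ are regular, with normals $e_k$, then choosing $t_k$ large enough in the claim shows that $\Phi_{e_k}\to\Phi_e$ uniformly. Together with the claim for arbitrary $t_k$, this gives the uniformity in $\omega$.
\end{proof}

We have seen in particular that $h_W(e)=c^*(e)$ whenever $e$ is the normal at a regular point. A convex body is the intersection of its supporting half-spaces at regular points, so \eqref{upper} yields \eqref{wulff}. Regular points are used for the same purpose in \cite{Ro}.

\section{Corners and non-planar waves}\label{s.corner}

\begin{proof}[Proof of Theorem~\ref{th.corner} a)]
Let $t_k\to\infty$, and let $x_k$ maximize $x\cdot e$ on the closure of $\{v(t_k,\cdot)\ge1/2\}$. Then $v(t_k,x_k)\to1/2$ by Lemma~\ref{l.compact}. Along a subsequence $x_k/t_k\to\omega$, and $\omega\cdot e=h_W(e)$ by Theorem~\ref{th.set}. The limit $V$ given by Theorem~\ref{th.main} b) satisfies $V\le1/2$ on $\{x\cdot e>0\}$.

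Suppose that $V$ is planar. By Theorem~\ref{th.main} b) it is then a planar front, and its direction must be $e$. Its speed is $\omega\cdot e<c^*(e)$, in contradiction with Theorem~\ref{th.fronts}. So $V$ is not planar, and $\omega$ is a corner by Theorem~\ref{th.main} a).
\end{proof}

For b) we take a reaction concentrated near $s=1$, as in the flame theory of Zeldovich and Frank-Kamenetskii \cite{ZF}. Jumps along the first axis are rare and jumps along the second are frequent. In a direction close to the first axis, the frequent jumps act as a small diffusion, which increases the speed by more than convexity would allow.

\begin{proof}[Proof of Theorem~\ref{th.corner} b)]
Let $K\in C^1_c(-1,1)$ be an even probability density with $K(0)>0$, and let $K_r=r^{-1}K(\cdot/r)$. Let $g\in C^2([0,\infty))$ satisfy $g\ge0$, $g\not\equiv0$, $|g'|\le1/8$, $g(0)=0$ and $g=0$ on $[1,\infty)$. For small positive $\eps,\delta,r,\eta$ define
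\begin{align*}
J(z)&=\big[\eps K(z_1)K_r(z_2)+(1-\eps)K_r(z_1)K(z_2)\big]\prod_{i\ge3}K(z_i),\\
f(s)&=\delta\,g\Big(\frac{1-s}\delta\Big)+\eta s(1-s).
\end{align*}
Then \eqref{j1} and \eqref{f1} hold, $f'(0)>0$, $|f'|\le1/4$ and $\bar m=0$. Let $p=e_1+\eps e_2$. We choose $\eps$, then $\delta$, and finally $r$ and $\eta$.

\step{Step 1. An upper bound for $h_W(p)$.} The density of $z_i$ under $J$ is $\alpha K+(1-\alpha)K_r$, with $\alpha=\eps$ for $i=1$ and $\alpha=1-\eps$ for $i=2$. Fix $\kappa_0>0$ such that $\int K(z)(z-4\kappa_0)_+dz\ge\kappa_0$. For small $\delta$ set
$$
\lambda=\delta/\kappa_0,\qquad c=4\alpha\lambda,\qquad\Theta(\zeta)=e^{-\lambda\zeta}-\lambda(\kappa_0-\zeta/4)_+\quad(\zeta\ge0).
$$
Then $\Theta(0)=1-\delta$, and $-\Theta'\ge\frac\lambda2e^{-\lambda\zeta}$ for $\zeta>0$. Extend $\Theta$ continuously, with slope $-2/c$ until it reaches $1$, and by $1$ further to the left. We claim that, if $r$ and $\eta$ are small,
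\begin{equation}\label{super}
-c\Theta'\ge\alpha(K\star\Theta-\Theta)+(1-\alpha)(K_r\star\Theta-\Theta)+f(\Theta)\quad\text{a.e.}
\end{equation}
This is clear for $\zeta<0$. For $\zeta>0$, the bound $\Theta\le\min(1,e^{-\lambda\,\cdot})$ gives
$$
K\star\Theta(\zeta)\le e^{-\lambda\zeta}\cosh\lambda-\lambda\int K(z)(z-\zeta)_+dz\le\Theta(\zeta)+\lambda^2e^{-\lambda\zeta}.
$$
The last two terms of \eqref{super} are at most $(C_{\eps,\delta}\,r+\eta)e^{-\lambda\zeta}$, while $-c\Theta'\ge2\alpha\lambda^2e^{-\lambda\zeta}$. This proves \eqref{super}.

Thus $\Theta(x_i-ct)$ is a supersolution, and $h_W(e_i)\le4\alpha\delta/\kappa_0$. Since $h_W$ is sublinear,
\begin{equation}\label{hp}
h_W(p)\le8\eps\delta/\kappa_0 .
\end{equation}

\step{Step 2. A lower bound for the minimal speed.} Let $c=|p|\,c^*(p/|p|)$, which is positive by \eqref{upper}. Let $\Phi(p\cdot x-ct)$ be a planar front. Then
$$
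\mu\star\Phi-\Phi+c\Phi'+f(\Phi)=0,
$$
where $\mu$ is the density of $p\cdot z$ under $J$. Since $\mu$ is even, integrating this equation against $1$ and against $\Phi'$ gives
$$
\int_\R f(\Phi)=c,\qquad c\,\|\Phi'\|_2^2=\int_0^1f\ge\delta^2\int_0^1g .
$$
Let hats now denote Fourier transforms. We have
$$
(1-\hat\mu(k)-ick)\,\widehat{\Phi'}=\widehat{f'(\Phi)\Phi'}=ik\,\widehat{f(\Phi)},\qquad
\hat\mu(k)=\eps\hat K(k)\hat K(r\eps k)+(1-\eps)\hat K(rk)\hat K(\eps k).
$$
There are $\kappa_1>0$, depending only on $K$, and $k_0\ge1$, depending only on $K$ and $\eps$, such that
$$
1-\hat\mu(k)\ge\eps\kappa_1\min(k^2,1)\ \text{ for all }k,\qquad1-\hat\mu(k)\ge1/2\ \text{ for }|k|\ge k_0 .
$$
By Plancherel's theorem, the frequencies $|k|\ge k_0$ contribute at most $4\|f'(\Phi)\Phi'\|_2^2\le\frac14\|\Phi'\|_2^2$ to $\|\Phi'\|_2^2$. For the others we use $|\widehat{f(\Phi)}|\le c$, and find
$$
\frac34\|\Phi'\|_2^2\le\frac1{2\pi}\int_{|k|\le k_0}\frac{c^2k^2\,dk}{(1-\hat\mu)^2+c^2k^2}\le\frac c{2\eps\kappa_1}+C_\eps c^2 .
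$$
Therefore
$$
\delta^2\int_0^1g\le\frac{c^2}{\eps\kappa_1}+C_\eps c^3,
$$
with $C_\eps$ independent of $\delta$, $r$ and $\eta$.

If $c\le8\eps\delta/\kappa_0$, this would give $\int_0^1g\le64\eps/(\kappa_1\kappa_0^2)+C'_\eps\delta$, which is false when $\eps$ and then $\delta$ are small. By \eqref{hp} we conclude that $h_W(p)<|p|\,c^*(p/|p|)$.
\end{proof}

\end{document}
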